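\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,color,hyperref}
\usepackage[margin=0.9in]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The Support of the Restriction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

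\begin{abstract}
Let $r^\lambda_\nu$ be the multiplicity of the Specht module $V_\nu$ in the restriction of the Weyl module $W_\lambda$ from $GL_n$ to $S_n$. We attach to $\nu$ an explicit polyhedron $P_\nu$ containing every $\lambda$ with $r^\lambda_\nu>0$, and we prove two converses. If $\nu\neq(n)$ and each column of $\nu$ has length one or length at least a constant times $(m/\epsilon)^6$, then $r^\lambda_\nu>0$ for every partition $\lambda\in(1+\epsilon)P_\nu$ with at most $m$ parts. Without any hypothesis on the column lengths, the same holds for an explicit translate of $P_\nu$, provided $n\geqslant 2m$. As a consequence, for a partition with $m$ long rows, the occurrence of $V_\nu$ has a sharp threshold at
\[
(\lambda_1\cdots\lambda_m)^{1/m}=\frac{(m!)^{1/m}}{m+1}\sum_{\nu'_j\geqslant2}(\nu'_j)^{1+1/m}.
\]
For partitions with $n^{o(1)}$ rows, the sign representation appears at $\dim W_\lambda=n^{(1+o(1))n}$. We give applications to $S_n$-invariants and to multiset partition algebras. Finally, we show that for input in binary the exact condition $r^\lambda_{(1^n)}>0$ lies outside the polynomial hierarchy, unless the hierarchy collapses.
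\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric group $S_n$ sits inside $GL_n(F)$ as the group of permutation matrices. An irreducible polynomial representation $W_\lambda$ of $GL_n(F)$ therefore decomposes into Specht modules:
\[
\operatorname{Res}^{GL_n(F)}_{S_n}W_\lambda\cong\bigoplus_{\nu\vdash n}V_\nu^{\oplus r^\lambda_\nu}.
\]
Littlewood~\cite{Littlewood} expressed the restriction coefficients $r^\lambda_\nu$ by a plethysm. The restriction problem asks for a combinatorial description of them. It has been approached through symmetric functions by Orellana and Zabrocki~\cite{OZ} and by Assaf and Speyer~\cite{AS}, and through monomial matrices by Harman~\cite{Harman}. It remains open (see~\cite{Sarkar}).

The first question about a family of multiplicities is which of them are non-zero. For Littlewood--Richardson coefficients the answer has two halves. Klyachko~\cite{Klyachko} found the linear inequalities that govern non-vanishing asymptotically, and Knutson and Tao~\cite{KT} proved saturation, which says that these inequalities suffice. It follows that non-vanishing can be decided in polynomial time~\cite{MNS}.

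For restriction coefficients, Narayanan, Paul and Srivastava~\cite[Theorem 4.3]{NPS} gave the answer for a single row, in the course of classifying the irreducible representations of the multiset partition algebra $\MP_k(n)$:
\begin{equation}\label{eq:onerow}
r^{(k)}_\nu>0\iff k\geqslant\sum_i(i-1)\nu_i .
\end{equation}
Heaton, Sriwongsa and Willenbring~\cite{HSW} studied the question by means of the principal $SL_2$. Narayanan, Paul, Prasad and Srivastava~\cite{NPPS} asked when $W_\lambda$ has an $S_n$-invariant for large $n$, and settled the cases of two rows, two columns and hooks. Lee~\cite{Lee} found vanishing criteria. For unary input, Christandl, Harrow, Panova, Posta and Walter~\cite{CHPPW} placed non-vanishing in the quantum class $\mathsf{QMA}$.

In this paper we give linear inequalities for the restriction problem and prove approximate saturation theorems for them. For $p\in\RR_{>0}^m$, list the numbers $p\cdot u$, for $u\in\ZZ_{\geqslant0}^m$, with multiplicity as $\sigma_1(p)\leqslant\sigma_2(p)\leqslant\cdots$. In Section~\ref{sec:poly} we study the polyhedron
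\[
P_\nu=\Big\{y\in\RR^m\ \Big|\ p\cdot y\geqslant\sum_i\nu_i\,\sigma_i(p)\text{ for all }p\in\RR_{>0}^m\Big\}.
\]
Our main result is Theorem~\ref{thm:mult}. Suppose that $\lambda$ has at most $m$ parts, that $\nu\neq(n)$, and that every column of $\nu$ has length one or length at least a constant times $(m/\epsilon)^6$. Then
\begin{equation}\label{eq:main}
\lambda\in(1+\epsilon)P_\nu\quad\Longrightarrow\quad r^\lambda_\nu>0\quad\Longrightarrow\quad\lambda\in P_\nu .
\end{equation}
Nothing is assumed about the lengths of the rows of $\lambda$ or the gaps between them, and $m$ may grow like a power of $n$. The hypothesis on the columns cannot be dropped (Example~\ref{ex:sharp}). In its absence, Theorem~\ref{thm:add} gives an additive version of~\eqref{eq:main}.

In Section~\ref{sec:thresholds} we turn these results into closed formulas. Let $\nu\neq(n)$, let $N$ be the number of cells of $\nu$ lying in columns of length at least two, and put
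\begin{equation}\label{eq:T}
T_m(\nu)=\frac{(m!)^{1/m}}{m+1}\sum_{\nu'_j\geqslant2}(\nu'_j)^{1+1/m}.
\end{equation}
Write $t_+=\max(t,0)$. For $n\geqslant 2m$, Theorem~\ref{thm:product} states that
\[
\prod_{i=1}^m(\lambda_i-3N-2m)_+\geqslant T_m(\nu)^m
\quad\Longrightarrow\quad r^\lambda_\nu>0\quad\Longrightarrow\quad
\prod_{i=1}^m\Big(\lambda_i+\frac N2\Big)\geqslant T_m(\nu)^m .
\]
For $m=1$ the last inequality is exactly the one in~\eqref{eq:onerow}. Corollary~\ref{cor:all} gives the threshold for $W_\lambda$ to contain every Specht module. Corollary~\ref{cor:dim} shows that, for $n^{o(1)}$ rows, the sign representation appears when $\dim W_\lambda$ reaches $n^{(1+o(1))n}$. Corollary~\ref{cor:inv} treats the question of~\cite{NPPS} for shapes with one long column, and Corollary~\ref{cor:mp} describes the irreducible representations of $\MP_\lambda(n)$ up to an additive error.

In Section~\ref{sec:hard} we show that an exact criterion cannot be as efficient as the one for Littlewood--Richardson coefficients. When $\lambda$ and $n$ are written in binary, the condition $r^\lambda_{(1^n)}>0$ has no polynomial-size certificates unless the polynomial hierarchy collapses (Theorem~\ref{thm:hard}).

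Several of our tools come from elsewhere. Highest weight vectors built from extremal families of monomials appear in the work of Paget and Wildon~\cite{PW} and of Fischer and Ikenmeyer~\cite{FI}. Passing from a face to a Levi subgroup is in the spirit of Brion~\cite{Brion}. Locating a highest weight by comparing a character with its largest term is the method of spectrum estimation~\cite{KW,CM}. The lower bound in Lemma~\ref{lm:volume} is a rearrangement argument of Li--Yau type~\cite{LY}. Section~\ref{sec:hard} is related to the hardness of the polytope of Chow parameters~\cite{GNR}. What we add is that the bounded faces of $P_\nu$ are thin (Lemma~\ref{lm:thin}), so that spectrum estimation on a face controls every row separately, and that $2m$ cells of $\nu$ are enough to correct the remaining error exactly (Lemma~\ref{lm:pad}).

Our results concern the support of the restriction coefficients. We do not obtain a combinatorial rule for their values, and Theorem~\ref{thm:hard} does not exclude such a rule for unary input.

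The ground field $F$ has characteristic $0$, and logarithms are natural.

\section{Preliminaries}

This section fixes notation and translates the restriction problem into a question about $GL_m(F)$.

For $y,z\in\RR^m$ we write $y\leqslant z$ if $y_i\leqslant z_i$ for all $i$, and $|y|=\sum_iy_i$. The unit vectors are $e_1,\ldots,e_m$, and $\one=(1,\ldots,1)$. A partition with at most $m$ parts is regarded as a vector in $\ZZ_{\geqslant0}^m$. The column lengths of $\nu\vdash n$ are denoted by $c_j=\nu'_j$, and
\[
N=N(\nu)=\sum_{c_j\geqslant2}c_j .
\]

\subsection{Littlewood's formula}
Let $\Sch_\nu$ denote the Schur functor, so that $W_\lambda=\Sch_\lambda(F^n)$. Let $U$ be the vector space with basis $x_1,\ldots,x_m$, let $H=\Sym(U)=F[x_1,\ldots,x_m]$, and let $H_{\leqslant k}$ be the subspace of polynomials of degree at most $k$. For $\lambda\in\ZZ_{\geqslant0}^m$, let $a^\lambda_\nu$ be the multiplicity of $V_\nu$ in
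\[
\Sym^\lambda(F^n)=\Sym^{\lambda_1}(F^n)\otimes\cdots\otimes\Sym^{\lambda_m}(F^n).
\]
The following is Littlewood's formula~\cite{Littlewood} together with~\cite[Lemma 4.2]{NPS}.

\begin{theorem}\label{thm:littlewood}
For a partition $\lambda$ with at most $m$ parts, $r^\lambda_\nu$ is the multiplicity of $\Sch_\lambda(U)$ in the $GL(U)$-module $\Sch_\nu(H)$. For $\lambda\in\ZZ_{\geqslant0}^m$, $a^\lambda_\nu$ is the dimension of the $\lambda$-weight space of $\Sch_\nu(H)$.
\end{theorem}

The raising operators are $D_i=x_i\,\partial/\partial x_{i+1}$. A vector involving only $x_1,\ldots,x_l$ is killed by $D_i$ for $i\geqslant l$. So such a vector is a highest weight vector for $GL_m(F)$ as soon as it is one for $GL_l(F)$.

\subsection{Configurations}
We identify a multiset on $\{1,\ldots,m\}$ with its multiplicity vector $u\in\ZZ_{\geqslant0}^m$ and with the monomial $x^u$.

\begin{definition}
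The \defn{weight} of a finite set $S\subset\ZZ_{\geqslant0}^m$ is $\wt(S)=\sum_{u\in S}u$. A \defn{$\nu$-configuration} is a sequence $(S_1,\ldots,S_{\nu_1})$ of such sets with $|S_j|=c_j$. Its \defn{weight} is $\sum_j\wt(S_j)$, and its \defn{degree} is the largest $|u|$ with $u\in\bigcup_jS_j$.
\end{definition}

\begin{lemma}\label{lm:weights}
The weights of $\Sch_\nu(H_{\leqslant k})$ are exactly the weights of the $\nu$-configurations of degree at most $k$.
\end{lemma}
\begin{proof}
A weight basis of $\Sch_\nu(H_{\leqslant k})$ is indexed by the semistandard multiset tableaux of shape $\nu$ with entries of size at most $k$. The columns of such a tableau form a configuration. Conversely, any $i$ vectors occur in a configuration at most $\sum_j\min(i,c_j)=\nu_1+\cdots+\nu_i$ times in total. So the list of multiplicities of the vectors is dominated by $\nu$, and the corresponding Kostka number is positive.
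\end{proof}

\begin{lemma}\label{lm:cartan}
Let $A$ be a finite-dimensional polynomial $GL(U)$-module.
\begin{enumerate}
\item[(a)] If $\Sch_{w^j}(U)$ occurs in $\bigwedge^{\mu'_j}A$ for each column $j$ of a partition $\mu$, then $\Sch_{w}(U)$ occurs in $\Sch_\mu(A)$ for $w=\sum_jw^j$.
\item[(b)] If $\Sch_w(U)$ occurs in $\bigwedge^sA$ and $c\leqslant s$, then $\Sch_v(U)$ occurs in $\bigwedge^cA$ for some $v\leqslant w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The multihomogeneous coordinate ring $\bigoplus_\mu\Sch_\mu(A)$ of the flag variety is an integral domain~\cite[Sections 8.4 and 9.1]{Fulton}. Multiplying highest weight vectors in it gives (a). Part (b) follows from the inclusion $\bigwedge^sA\subseteq\bigwedge^cA\otimes A^{\otimes(s-c)}$ and the Littlewood--Richardson rule.
\end{proof}

\section{The occurrence polyhedron}\label{sec:poly}

\begin{definition}
The \defn{occurrence polyhedron} $P_\nu=P^m_\nu$ is the set of $y\in\RR^m$ such that $y\geqslant z$ for some convex combination $z$ of weights of $\nu$-configurations.

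A \defn{price vector} is an element $p\in\RR_{>0}^m$. The \defn{cost} of a configuration of weight $w$ is $p\cdot w$. A configuration is \defn{$p$-minimal} if it has the least possible cost, which is
\[
C_\nu(p)=\sum_j\big(\sigma_1(p)+\cdots+\sigma_{c_j}(p)\big)=\sum_i\nu_i\,\sigma_i(p).
\]
For a single column $\nu=(1^c)$ we write $P_c$ and $C_c$.
\end{definition}

\begin{proposition}\label{prop:ineq}
The set $P_\nu$ is a polyhedron, stable under permutations of the coordinates, and
\[
P_\nu=\{y\in\RR^m\mid p\cdot y\geqslant C_\nu(p)\text{ for every price vector }p\}.
\]
If $r^\lambda_\nu>0$ then $a^\lambda_\nu>0$, and if $a^\lambda_\nu>0$ then $\lambda\in P_\nu$.
\end{proposition}
\begin{proof}
By Dickson's lemma, the set of weights of $\nu$-configurations has finitely many minimal elements. So $P_\nu$ is the sum of a polytope and $\RR_{\geqslant0}^m$. A point outside it is strictly separated from it by a non-negative functional, and a small perturbation makes that functional positive. Symmetry is clear. The last assertion follows from Theorem~\ref{thm:littlewood} and Lemma~\ref{lm:weights}.
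\end{proof}

It is immediate from the definition that $P_\nu\subseteq P_\mu$ when $\mu\subseteq\nu$, and that $tP_\nu\subseteq t'P_\nu$ when $t\geqslant t'>0$. Also, $(y_1,\ldots,y_l,0,\ldots,0)\in P^m_\nu$ if and only if $(y_1,\ldots,y_l)\in P^l_\nu$.

\begin{example}
For $m=1$, the polyhedron is the half-line $y\geqslant\sum_j\binom{c_j}2=\sum_i(i-1)\nu_i$ of~\eqref{eq:onerow}. For $m=2$ and $\nu=(1^3)$, the sets of monomials $\{1,x_1,x_1^2\}$, $\{1,x_1,x_2\}$ and $\{1,x_2,x_2^2\}$ give the vertices $(3,0)$, $(1,1)$ and $(0,3)$. The bounded edges lie on $y_1+2y_2=3$ and $2y_1+y_2=3$.
\end{example}

The next lemma reduces questions about $P_\nu$ to single columns, and compares columns of different lengths.

\begin{lemma}\label{lm:columns}\leavevmode
\begin{enumerate}
\item[(a)] A vector $y$ lies in $P_c$ if and only if there is a function $\xi:\ZZ_{\geqslant0}^m\to[0,1]$ with $\sum_u\xi(u)\geqslant c$ and $\sum_u\xi(u)u\leqslant y$.
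\item[(b)] Every weakly decreasing $y\in P_\nu$ is a sum $\sum_jy^j$ of weakly decreasing vectors $y^j\in P_{c_j}$.
\item[(c)] If $c'\geqslant c\geqslant2$, then $\big(\binom{c'}2\big/\binom c2\big)P_c\subseteq P_{c'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A convex combination of indicator functions of $c$-element sets gives such a $\xi$. Conversely, any such $\xi$ satisfies $\sum_u\xi(u)\,p\cdot u\geqslant C_c(p)$ for every price vector $p$.

(b) We have $P_\nu=\sum_jP_{c_j}$. Choose a decomposition of $y$ minimizing $\sum_j\|y^j\|_2^2$. If $y^j_i<y^j_{i+1}$, then $y^{j'}_i>y^{j'}_{i+1}$ for some $j'$. Add a small positive multiple of $e_i-e_{i+1}$ to $y^j$ and subtract it from $y^{j'}$. By symmetry and convexity both vectors stay in their polyhedra. The sum of squares decreases, which is a contradiction.

(c) Finite non-empty subsets $A,B$ of $\ZZ^m$ satisfy $|A+B|\geqslant|A|+|B|-1$. Applying this to the $i+1$ cheapest and the $j+1$ cheapest vectors gives $\sigma_{i+j+1}\leqslant\sigma_{i+1}+\sigma_{j+1}$. Summing over $i+j=c$ with $i,j\geqslant1$, we get $(c-1)\sigma_{c+1}\leqslant2C_c$. Hence $C_{c+1}\leqslant\frac{c+1}{c-1}C_c$, so $C_c(p)/\binom c2$ is weakly decreasing in $c$. Now use Proposition~\ref{prop:ineq}.
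\end{proof}

\subsection{Faces}
Given a price vector $p$ and $c\geqslant1$, define the \defn{bulk} and the \defn{boundary layer} by
\[
B_c=\{u\in\ZZ_{\geqslant0}^m\mid p\cdot u<\sigma_c(p)\},\qquad L_c=\{u\in\ZZ_{\geqslant0}^m\mid p\cdot u=\sigma_c(p)\}.
\]
Then $|B_c|\leqslant c-1$. A configuration is $p$-minimal if and only if $B_{c_j}\subseteq S_j\subseteq B_{c_j}\cup L_{c_j}$ for every $j$.

\begin{lemma}\label{lm:thin}\leavevmode
\begin{enumerate}
\item[(a)] We have $\wt(L_c)\leqslant(c-1)\one$. Consequently the weights of two $p$-minimal $\nu$-configurations differ by at most $N$ in each coordinate.
\item[(b)] Let $u\in B_c\cup L_c$. Then $\binom{u_i}2\leqslant\wt(B_c)_i$ for every $i$. If $p$ is weakly increasing, then also $|u|\leqslant c-1$ and $\binom{|u|}2\leqslant\wt(B_c)_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number $\wt(L_c)_i$ counts the pairs $(u,t)$ with $u\in L_c$ and $1\leqslant t\leqslant u_i$. The map $(u,t)\mapsto u-te_i$ sends these pairs into $B_c$. It is injective, because the cost of $u-te_i$ determines $t$. The second assertion follows since $\sum_j(c_j-1)\leqslant N$.

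(b) The vectors $te_i$ with $0\leqslant t<u_i$ are cheaper than $u$, so they lie in $B_c$. If $p$ is weakly increasing, the same holds for $te_1$ with $0\leqslant t<|u|$.
\end{proof}

\begin{lemma}\label{lm:face}
Suppose that $\nu$ has at least two rows, and let $y\in P_\nu$ be weakly decreasing. There exist $l\leqslant m$, a weakly increasing price vector $p\in\RR_{>0}^l$, and a convex combination $z\in\RR^l$ of weights of $p$-minimal $\nu$-configurations in $\ZZ_{\geqslant0}^l$, such that $z_i\leqslant y_i$ for all $i\leqslant l$.
\end{lemma}
\begin{proof}
For $\tau\geqslant0$, let $z(\tau)$ have coordinates $(y_i-\tau)_+$. Since $0\notin P_\nu$, there is a largest $\tau$ with $z(\tau)\in P_\nu$. Let $z\in\RR^l$ consist of the positive coordinates of $z(\tau)$. It is a boundary point of $P^l_\nu$, so some non-zero $p\in\RR_{\geqslant0}^l$ attains its minimum on $P^l_\nu$ at $z$.

If $p_i=0$, then a configuration consisting of multiples of $e_i$ has cost zero, whereas $p\cdot z>0$. So $p$ is positive. Sorting $p$ increasingly does not change its minimum on $P^l_\nu$ and does not increase $p\cdot z$. We may therefore assume that $p$ is sorted. Write $z$ as a convex combination of weights plus a non-negative vector. The equality $p\cdot z=C_\nu(p)$ forces that vector to vanish and every configuration used to be $p$-minimal.
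\end{proof}

\begin{proposition}\label{prop:vertex}
For every weakly increasing price vector $p$, there is a $p$-minimal $\nu$-configuration whose weight $w$ is a partition with $r^w_\nu=a^w_\nu=1$. If $k$ is its degree, then $\Sch_w(U)$ occurs in $\Sch_\nu(H_{\leqslant k})$.
\end{proposition}
\begin{proof}
Choose a strictly increasing $p'$ close to $p$, with coordinates linearly independent over the rationals. There is exactly one $p'$-minimal configuration. Since there are only finitely many minimal weights, it is also $p$-minimal when $p'$ is close enough to $p$. No other configuration has the same weight $w$. A semistandard tableau is determined by the sets of entries of its columns, so $a^w_\nu=1$ by Lemma~\ref{lm:weights}.

The vector $w+e_i-e_{i+1}$ is cheaper than $w$ for $p'$, so it is not a weight of $\Sch_\nu(H)$. Hence every $D_i$ kills the $w$-weight space. By Lemma~\ref{lm:weights} this space lies in $\Sch_\nu(H_{\leqslant k})$.
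\end{proof}

\section{Saturation}\label{sec:sat}

We now prove the two converses to Proposition~\ref{prop:ineq}. In both proofs we set aside $2m$ cells of $\nu$, find a constituent whose diagram lies inside that of $\lambda$, and then use the reserved cells to complete it to $\lambda$.

\subsection{Completing a constituent}

\begin{lemma}\label{lm:pad}
Let $\mu\subseteq\nu$ be partitions with $|\nu|-|\mu|=2m$, and suppose that $\Sch_w(U)$ occurs in $\Sch_\mu(H_{\leqslant k})$. If $\lambda$ is a partition with at most $m$ parts such that
\[
\lambda\geqslant w\quad\text{and}\quad|\lambda|-|w|\geqslant2m(k+m+1),
\]
then $r^\lambda_\nu>0$.
\end{lemma}
\begin{proof}
Put $D=|\lambda|-|w|$, and write $D-\binom{2m}2=2mq+\rho$ with $0\leqslant\rho<2m$. Then $q\geqslant k+1$. For $1\leqslant i\leqslant 2m$, let $d_i=q+2m-i+1$ if $i\leqslant\rho$, and $d_i=q+2m-i$ otherwise. These integers are distinct, exceed $k$, and sum to $D$. Moreover,
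\[
md_1\leqslant m(q+2m)\leqslant m(2q+2m-1)\leqslant D .
\]
The module $\Sch_\alpha(A\oplus A')$ contains $\Sch_{\alpha^-}(A)\otimes A'$ whenever $\alpha^-$ is obtained from $\alpha$ by removing a cell. The spaces $H_{\leqslant k},\Sym^{d_1}(U),\ldots,\Sym^{d_{2m}}(U)$ are independent summands of $H$. It follows that $\Sch_\nu(H)$ contains
\[
\Sch_w(U)\otimes\Sym^{d_1}(U)\otimes\cdots\otimes\Sym^{d_{2m}}(U).
\]
By Pieri's rule it remains to find a semistandard tableau of shape $\lambda/w$ and content $d$.

Filling row $i$ with the letter $i$ gives a tableau of content $\lambda-w$. For $i\leqslant m$, the $i$ largest entries of $\lambda-w$ sum to at least $iD/m\geqslant d_1+\cdots+d_i$. So the decreasing rearrangement of $\lambda-w$ dominates $d$. A skew Schur function is a non-negative combination of Schur functions, and the Kostka number $K_{\alpha\beta}$ is positive exactly when $\alpha$ dominates $\beta$. Hence the content $d$ also occurs.
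\end{proof}

\begin{theorem}\label{thm:add}
Let $\nu\neq(n)$ and $n\geqslant2m$, and let $y\in P_\nu$ be weakly decreasing. Then $r^\lambda_\nu>0$ for every partition $\lambda$ with at most $m$ parts such that
\[
\lambda\geqslant y+(3N+2m)\one .
\]
\end{theorem}
\begin{proof}
Choose a partition $\mu\subseteq\nu$ with $n-2m$ cells. We claim that some $\Sch_w(U)$ with $w\leqslant y+N\one$ occurs in $\Sch_\mu(H_{\leqslant N-1})$. If $\mu$ has at most one row, take $w=0$. Otherwise apply Lemma~\ref{lm:face} to $y\in P_\mu$, and then apply Proposition~\ref{prop:vertex} to the resulting price vector. Lemma~\ref{lm:thin} bounds both the weight and the degree of the configuration obtained, because $N(\mu)\leqslant N$. This proves the claim.

Now $\lambda\geqslant w$ and $|\lambda|-|w|\geqslant2m(N+m)$. So Lemma~\ref{lm:pad} applies with $k=N-1$.
\end{proof}

\subsection{Long columns}
Theorem~\ref{thm:add} is informative only when the rows of $\lambda$ are long compared with $N$. The following theorem has no such limitation.

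\begin{theorem}\label{thm:mult}
There is an absolute constant $K$ with the following property. Let $0<\epsilon\leqslant1$ and $c_0=K(m/\epsilon)^6$. Let $\nu\vdash n$ satisfy $n-\nu_1\geqslant c_0$, and put
\[
b_0=\sum_{j\,:\,c_j<c_0}\binom{c_j}2 .
\]
If $y\in P_\nu$ is weakly decreasing, then $r^\lambda_\nu>0$ for every partition $\lambda$ with at most $m$ parts such that
\[
\lambda\geqslant(1+\epsilon)(y+b_0e_1).
\]
In particular, if $\nu\neq(n)$ and every column of $\nu$ has length $1$ or at least $c_0+1$, then $r^\lambda_\nu>0$ for every partition $\lambda\in(1+\epsilon)P^m_\nu$.
\end{theorem}

The main step is the case of one column.

\begin{proposition}\label{prop:column}
There is an absolute constant $K_1$ with the following property. Let $0<\epsilon\leqslant1$ and $c\geqslant K_1(m/\epsilon)^6$, and let $y\in(1+\epsilon)P_c$ be weakly decreasing. Then there are a partition $w\leqslant(1-\epsilon/24)y$ and an integer $k\leqslant\sqrt{2y_1}+1$ such that $\Sch_w(U)$ occurs in $\bigwedge^cH_{\leqslant k}$.
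\end{proposition}

We use Chernoff's bounds in the following form~\cite[Chapter 1]{DP}. Let $X$ be a sum of independent random variables with values in $[0,b]$, let $M\geqslant\mathbf EX$, and let $0<\eta\leqslant1$. Then
\begin{equation}\label{eq:chernoff}
\Pr[X>(1+\eta)M]\leqslant e^{-\eta^2M/(3b)},\qquad
\Pr[X<(1-\eta)\mathbf EX]\leqslant e^{-\eta^2\mathbf EX/(2b)} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:column}]
Put
\[
\delta=\frac{\epsilon}{12},\qquad c'=c+\lceil\delta c\rceil,\qquad c''=c+2\lceil\delta c\rceil,\qquad y'=\frac{y}{1+3\delta}.
\]
For $K_1$ large we have $c'\leqslant2c$, $\delta c/m\geqslant3$, and $\binom{c''}2\leqslant(1+3\delta)^2\binom c2$. Since $(1+3\delta)^3\leqslant1+\epsilon$, Lemma~\ref{lm:columns}(c) gives $y'\in P_{c''}$.

\textbf{Step 1: Discarding short rows.}
Take a function $\xi$ as in Lemma~\ref{lm:columns}(a) for $y'\in P_{c''}$. Call $i$ short if $y'_i\leqslant\delta c/m$. Set $\xi(u)=0$ whenever $u_i>0$ for some short $i$. This removes mass at most $\delta c$. So the vector obtained from $y'$ by replacing its short coordinates with zero lies in $P_{c'}$.

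Delete these zero coordinates and apply Lemma~\ref{lm:face}. We obtain $l$, $p$ and $z$ with
\[
z_i\leqslant y'_i\quad\text{and}\quad y'_i>\delta c/m\qquad(i\leqslant l).
\]
From now on we work with $x_1,\ldots,x_l$, and write $B=B_{c'}$ and $L=L_{c'}$. Since $\wt(B)\leqslant z$, Lemma~\ref{lm:thin}(b) shows that every $u\in B\cup L$ satisfies
\begin{equation}\label{eq:entries}
u_i\leqslant\sqrt{2y'_i}+1\leqslant2\sqrt{y'_i},\qquad|u|\leqslant\sqrt{2y_1}+1 .
\end{equation}
Let $k$ be the largest of these degrees $|u|$.

\textbf{Step 2: A module for a Levi subgroup.}
Let $\mathcal M\subseteq\bigwedge H_{\leqslant k}$ be spanned by the vectors $\bigwedge_{u\in S}x^u$ with $B\subseteq S\subseteq B\cup L$. Let $G\subseteq GL_l(F)$ be the block diagonal subgroup whose blocks are the level sets of $p$. It preserves the spans of $B$ and of $L$, so it acts on $\mathcal M$.

If $p_i<p_{i+1}$, then $D_i$ strictly lowers cost. It maps the span of $B\cup L$ into that of $B$, and therefore kills $\mathcal M$. Thus a highest weight vector for $G$ in $\mathcal M$ is a highest weight vector for $GL_m(F)$.

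Decompose each exterior degree of $\mathcal M$ into irreducible $G$-modules. The vector $\wt(B)$ is constant on blocks, and $\wt(L)\leqslant(c'-1)\one$ by Lemma~\ref{lm:thin}(a). So two coordinates of a highest weight in the same block differ by less than $c'$. By Weyl's dimension formula, every summand has dimension at most
\[
\Delta=(2c)^{m^2/2}.
\]

\textbf{Step 3: A random basis vector.}
For $\theta\in\RR^l$, choose a set $S$ with $B\subseteq S\subseteq B\cup L$ at random, with probability $e^{\theta\cdot\wt(S)}/Z(\theta)$, where $Z(\theta)$ is the normalizing sum. The events $u\in S$ are independent, and $\mathbf E\wt(S)=\nabla\log Z(\theta)$.

We can make this mean as close to $z$ as we like. Indeed, $f(\theta)=\log Z(\theta)-\theta\cdot z$ is non-negative, because $z$ is a convex combination of the vectors $\wt(S)$. The minimizer of $f(\theta)+\gamma\|\theta\|_2^2$ satisfies $\gamma\|\theta\|_2^2\leqslant f(0)$. So at this point $\|\nabla f\|_2=2\gamma\|\theta\|_2\leqslant2\sqrt{\gamma f(0)}$, which tends to zero with $\gamma$.

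All elements of $L$ have the same positive cost. Hence $|S|$ is an affine function of $\wt(S)$, and this function takes the value $c'$ at $z$. We may therefore fix $\theta$ such that
\[
\mathbf E\wt(S)_i\leqslant(1+\delta)y'_i\quad(i\leqslant l),\qquad\mathbf E|S|\geqslant(1+\delta/2)c .
\]
Call the weight of $S$ \emph{good} if $|S|\geqslant c$ and $\wt(S)_i\leqslant(1+2\delta)y'_i$ for all $i\leqslant l$. Apply~\eqref{eq:chernoff} to each coordinate, with $\eta=\delta/2$ and the bound~\eqref{eq:entries}, and to $|S|$ with $\eta=\delta/4$. The probability that the weight is not good is at most
\[
\sum_{i\leqslant l}e^{-\delta^2\sqrt{y'_i}/24}+e^{-\delta^2c/32}
\leqslant(m+1)\exp\Big(-\frac{\delta^{5/2}}{32}\sqrt{\frac cm}\Big).
\]
The hypothesis on $c$ gives $\delta^{5/2}\sqrt{c/m}\geqslant12^{-5/2}K_1^{5/12}m^2c^{1/12}$. So for a sufficiently large absolute constant $K_1$,
\begin{equation}\label{eq:bad}
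\Pr[\wt(S)\text{ is not good}]<1/\Delta .
\end{equation}

\textbf{Step 4: A good highest weight.}
For each irreducible summand $X$ of $\mathcal M$, choose a weight $v_X$ of $X$ maximizing $\theta\cdot v_X$. The weights of $X$ lie in the convex hull of the Weyl group orbit of its highest weight, so we may take $v_X$ in that orbit. Then
\[
Z(\theta)\leqslant\Delta\sum_Xe^{\theta\cdot v_X}.
\]
If no $v_X$ were good, the sum on the right would be at most $Z(\theta)\Pr[\wt(S)\text{ is not good}]$. This contradicts~\eqref{eq:bad}.

So some $v_X$ is good. By Step 2 the highest weight $v$ of $X$ is a partition, and $\Sch_v(U)$ occurs in $\bigwedge^sH_{\leqslant k}$ for some $s\geqslant c$. As $v$ is the decreasing rearrangement of $v_X$, and $y'$ is weakly decreasing,
\[
v\leqslant(1+2\delta)y'\leqslant(1-\delta/2)y .
\]
Lemma~\ref{lm:cartan}(b) now gives the required $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
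Put $Y=|y|+b_0$. A set of $c_j$ distinct vectors contains at least $c_j-1$ non-zero ones, so $Y\geqslant n-\nu_1\geqslant c_0$. Choose $K$ so large that $c_0-2m\geqslant K_1(m/\epsilon)^6$ and
\begin{equation}\label{eq:room}
\epsilon Y/24\geqslant2m(2\sqrt Y+m+2)\quad\text{whenever }Y\geqslant c_0 .
\end{equation}
Let $\mu\subseteq\nu$ be a partition with $n-2m$ cells, and write $y=\sum_jy^j$ as in Lemma~\ref{lm:columns}(b).

If $c_j\geqslant c_0$, apply Proposition~\ref{prop:column} to $(1+\epsilon)y^j\in(1+\epsilon)P_{\mu'_j}$. It gives a highest weight $w^j\leqslant(1-\epsilon/24)(1+\epsilon)y^j$ in $\bigwedge^{\mu'_j}H$. If $c_j<c_0$, use the highest weight vector $1\wedge x_1\wedge\cdots\wedge x_1^{\mu'_j-1}$, which has weight $w^j=\binom{\mu'_j}2e_1$. In both cases only monomials of degree at most $k=\lfloor2\sqrt Y\rfloor+1$ are used.

By Lemma~\ref{lm:cartan}(a), $\Sch_w(U)$ occurs in $\Sch_\mu(H_{\leqslant k})$ for $w=\sum_jw^j$. We have $w\leqslant\lambda$ and $|\lambda|-|w|\geqslant\epsilon Y/24$. By~\eqref{eq:room}, Lemma~\ref{lm:pad} applies.

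For the last assertion, note that $b_0=0$ and take $y=\lambda/(1+\epsilon)$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $m=2$ and $\nu=(q,q)$, so that $N=2q$ and $(q/2,q/2)\in P_\nu$. Let $H_{\geqslant2}$ be the span of the monomials of degree at least two. Then
\[
\Sch_\nu(H)=\bigoplus_\alpha\Sch_\alpha(F\oplus U)\otimes\Sch_{\nu/\alpha}(H_{\geqslant2}).
\]
If $|\nu/\alpha|=j$, then every constituent $\Sch_\beta(U)$ of the first factor has $\beta_1\geqslant\alpha_2\geqslant q-j$. So every constituent $\Sch_\lambda(U)$ of this summand has $\lambda_1\geqslant q-j$ and $|\lambda|\geqslant q+j$. Adding, we see that $r^{(s,s)}_\nu>0$ forces $s\geqslant2q/3$.

Thus a translation of order $N$ is necessary in Theorem~\ref{thm:add}. Also, the first implication in~\eqref{eq:main} can fail for every $\epsilon<1/3$ if short columns are allowed.
\end{example}

\section{Explicit thresholds}\label{sec:thresholds}

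Here we approximate $P_\nu$ by sets defined by a single inequality, and draw consequences.

\subsection{The product criterion}
Recall $T_m(\nu)$ from~\eqref{eq:T}.

\begin{lemma}\label{lm:volume}
Let $T=T_m(\nu)$ with $\nu\neq(n)$, and let $y\in\RR_{\geqslant0}^m$. If $\prod_iy_i\geqslant T^m$, then $y\in P_\nu$. If $y\in P_\nu$, then $\prod_i(y_i+N/2)\geqslant T^m$.
\end{lemma}
\begin{proof}
Let $p$ be a price vector, and put $A=(p_1\cdots p_m)^{1/m}$. The simplex $\{x\in\RR_{\geqslant0}^m\mid p\cdot x\leqslant A(m!\,t)^{1/m}\}$ has volume $t$. The integral of $p\cdot x$ over it is
\[
I(t)=\int_0^tA(m!\,s)^{1/m}\,ds=\frac{m}{m+1}A(m!)^{1/m}t^{1+1/m}.
\]
This simplex is covered by the unit cubes $u+[0,1)^m$ based at its lattice points, so it has at least $t$ lattice points. Letting $t$ decrease to $j-1$ gives $\sigma_j(p)\leqslant A(m!(j-1))^{1/m}$. Therefore $C_c(p)\leqslant I(c)$.

On the other hand, the cubes based at the $c$ cheapest vectors form a region of volume $c$, over which $p\cdot x$ has integral $C_c(p)+c|p|/2$. Among subsets of $\RR_{\geqslant0}^m$ of volume $c$, the simplex minimizes this integral. So $C_c(p)\geqslant I(c)-c|p|/2$. Summing over the columns of length at least two,
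\[
mAT-\tfrac N2|p|\leqslant C_\nu(p)\leqslant mAT .
\]
If $\prod_iy_i\geqslant T^m$, then $p\cdot y\geqslant mAT\geqslant C_\nu(p)$ by the inequality of arithmetic and geometric means. If $y\in P_\nu$, take $p_i=1/(y_i+N/2)$. Then $m=p\cdot y+\frac N2|p|\geqslant mAT$, which is the second assertion.
\end{proof}

Combining this lemma with Proposition~\ref{prop:ineq} and Theorem~\ref{thm:add} proves the following theorem.

\begin{theorem}\label{thm:product}
Let $\nu\neq(n)$, and let $\lambda$ be a partition with at most $m$ parts.
\begin{enumerate}
\item[(a)] If $r^\lambda_\nu>0$, then $\prod_{i=1}^m(\lambda_i+N/2)\geqslant T_m(\nu)^m$.
\item[(b)] If $n\geqslant2m$ and $\prod_{i=1}^m(\lambda_i-3N-2m)_+\geqslant T_m(\nu)^m$, then $r^\lambda_\nu>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Let $\lambda$ have at most $m$ parts, let $n\geqslant2m$, and put $Q=m!\,n^{m+1}/(m+1)^m$. If $\prod_{i=1}^m(\lambda_i-4n)_+\geqslant Q$, then $W_\lambda$ contains every Specht module of $S_n$. If $\prod_{i=1}^m(\lambda_i+n/2)<Q$, then $W_\lambda$ does not contain the sign representation.
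\end{corollary}
\begin{proof}
We have $T_m(\nu)^m\leqslant T_m((1^n))^m=Q$ and $3N+2m\leqslant4n$. So Theorem~\ref{thm:product} covers everything except the occurrence of $V_{(n)}$. That follows from Lemma~\ref{lm:pad} with $w=0$ and $k=0$.
\end{proof}

\begin{example}
Fix real numbers $s\geqslant t>0$, and let $\lambda=(\lfloor sn^{3/2}\rfloor,\lfloor tn^{3/2}\rfloor)$. For large $n$, the module $W_\lambda$ contains every Specht module if $st>2/9$, and it fails to do so if $st<2/9$.
\end{example}

\subsection{The sign representation}
When there are many rows, the product criterion gives way to a criterion in terms of dimension.

\begin{corollary}\label{cor:dim}
For every $\epsilon>0$ there is $\eta>0$ such that the following holds for all large $n$ and all partitions $\lambda$ with at most $n^\eta$ parts. If $\dim W_\lambda\geqslant n^{(1+\epsilon)n}$, then $W_\lambda$ contains the sign representation. If $\dim W_\lambda\leqslant n^{(1-\epsilon)n}$, then it does not.
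\end{corollary}
\begin{proof}
We take $\eta<1/6$. Let $m$ be the number of parts of $\lambda$. The geometric distribution on $\ZZ_{\geqslant0}$ with mean $t$ has entropy $h(t)=\log(1+t)+t\log(1+1/t)$, the largest possible for that mean. Put $\mathcal H=\sum_ih(\lambda_i/n)$ and $g_i(s)=\log(1+\lambda_i/s)$, so that $\int_0^ng_i=nh(\lambda_i/n)$. Weyl's formula and the inclusion $W_\lambda\subseteq\Sym^\lambda(F^n)$ give
\[
\sum_i\sum_{s=m}^{n-m}g_i(s)\leqslant\log\dim W_\lambda\leqslant\sum_i\sum_{s=1}^{n-1}g_i(s).
\]
Each $g_i$ is decreasing, and $g_i(s)\leqslant h(\lambda_i/n)+\log(n/s)$ for $s\leqslant n$. Hence
\begin{equation}\label{eq:dim}
(n-2m)\mathcal H-2m^2\log(en)\leqslant\log\dim W_\lambda\leqslant n\mathcal H .
\end{equation}
If the sign representation occurs, then $\lambda$ is a sum of $n$ distinct vectors. The uniform distribution on them has entropy $\log n$ and mean $\lambda/n$. So $\mathcal H\geqslant\log n$, and~\eqref{eq:dim} gives the second assertion.

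For the first assertion, \eqref{eq:dim} gives $\mathcal H\geqslant(1+\epsilon)\log n$. Choose $0<\epsilon_1\leqslant1$ with $(1+\epsilon)/(1+\epsilon_1)^2\geqslant1+\epsilon/2$. Let $\pi$ be the product of the geometric distributions with means $t_i=\lambda_i/((1+\epsilon_1)^2n)$. Under $\pi$, the random variable $-\log\pi(u)$ has mean $\mathcal H'=\sum_ih(t_i)$, and $\mathcal H'\geqslant(1+\epsilon/2)\log n$ by concavity. Its variance is
\[
\sum_it_i(1+t_i)\log^2(1+1/t_i)=O(\mathcal H'\log2m).
\]
Indeed, a term with $t_i\geqslant m^{-2}$ is at most $(1+\log(1+m^2))h(t_i)$, and each remaining term is $O(1/m)$.

By Chebyshev's inequality, the set of $u$ with $\pi(u)>1/(2n)$ has probability $O_\epsilon(\log2m/\log n)$. This is at most $\epsilon_1/2$ when $\eta$ is small and $n$ is large. Define $\xi(u)$ to be zero on this set and $(1+\epsilon_1)n\pi(u)$ elsewhere. Then $\xi$ takes values in $[0,1]$ and has mass at least $n$, so Lemma~\ref{lm:columns}(a) gives $\lambda/(1+\epsilon_1)\in P_n$. Now apply Theorem~\ref{thm:mult}.
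\end{proof}

\begin{example}
When the number of rows is a fixed power of $n$, the threshold has jumps. Let $0<\alpha<1/6$ with $1/\alpha\notin\ZZ$, and let $\lambda$ be a rectangle with $m=\lfloor n^\alpha\rfloor$ rows. By symmetry and convexity, a multiple $y$ of $\one$ lies in $P_n$ exactly when $|y|\geqslant C_n(\one)$. All but $o(n)$ of the $n$ monomials of lowest degree have degree $\lceil1/\alpha\rceil$. So, by~\eqref{eq:main}, the sign representation has a sharp threshold at $|\lambda|=\lceil1/\alpha\rceil\,n$.
\end{example}

\subsection{Invariants and multiset partition algebras}
The next result transfers our criteria for the sign representation to the question of~\cite{NPPS}.

\begin{corollary}\label{cor:inv}
Let $\lambda$ be a partition with at most $c$ parts, and let $\kappa=\lambda+(1^c)$. If $r^\lambda_{(1^c)}>0$, then $\Sch_\kappa(F^n)$ has a non-zero $S_n$-invariant for every $n\geqslant c$. If it has one for some $n$, then $\lambda\in P_c$.

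In particular, if $\lambda$ has at most $m$ parts, $0<\epsilon\leqslant1$ and $c\geqslant K(m/\epsilon)^6+1$, then invariants exist for all $n\geqslant c$ when $\lambda\in(1+\epsilon)P_c$, and for no $n$ when $\lambda\notin P_c$.
\end{corollary}
\begin{proof}
We have $\Sch_\kappa(F^c)=\Sch_\lambda(F^c)\otimes\det$, so $r^\kappa_{(c)}=r^\lambda_{(1^c)}$. Multiplication by the element $1\in H$ embeds $\Sym^n(H)$ in $\Sym^{n+1}(H)$. Hence $r^\kappa_{(n)}$ is weakly increasing in $n$.

Conversely, $\Sch_\kappa(F^n)$ is a summand of $\Sym^\lambda(F^n)\otimes\bigwedge^cF^n$. The module $\bigwedge^cF^n$ is induced from the character $\mathrm{sgn}\times1$ of $S_c\times S_{n-c}$. So an invariant yields a non-zero vector of $\Sym^\lambda(F^n)$ that is alternating under $S_c$. Monomials of $\Sym^\lambda(F^n)$ correspond to sequences of $n$ vectors with sum $\lambda$. In any monomial appearing in an alternating vector, the first $c$ of them are distinct. Hence $\lambda\in P_c$. The last assertion follows from Theorem~\ref{thm:mult}.
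\end{proof}

For $n\geqslant2|\lambda|$, the algebra $\MP_\lambda(n)$ is isomorphic to $\operatorname{End}_{S_n}(\Sym^\lambda(F^n))$ by~\cite[Section 6]{NPS}. Its irreducible representations are therefore indexed by the partitions $\nu\vdash n$ with $a^\lambda_\nu>0$.

\begin{corollary}\label{cor:mp}
Let $\nu\neq(n)$ and $\lambda\in\ZZ_{\geqslant0}^m$. Then
\[
\prod_i(\lambda_i-N)_+\geqslant T_m(\nu)^m\quad\Longrightarrow\quad a^\lambda_\nu>0\quad\Longrightarrow\quad\prod_i(\lambda_i+N/2)\geqslant T_m(\nu)^m .
\]
\end{corollary}
\begin{proof}
The second implication follows from Proposition~\ref{prop:ineq} and Lemma~\ref{lm:volume}. For the first, we may assume that $\lambda$ is weakly decreasing. Lemma~\ref{lm:volume} gives $\lambda-N\one\in P_\nu$. By Lemmas~\ref{lm:face} and~\ref{lm:thin}(a), some configuration has weight at most $\lambda$. Adding $e_i$ to an element of $S_1$ with largest $i$th coordinate produces another configuration. Repeating this, we reach the weight $\lambda$.
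\end{proof}

\section{The complexity of an exact criterion}\label{sec:hard}

In this section a pair $(\lambda,c)$ is encoded by the list of parts of $\lambda$ and the positive integer $c$, all written in binary. We use Valiant's theorem~\cite{Valiant} that counting perfect matchings in bipartite graphs is $\#\mathsf P$-complete, and Toda's theorem~\cite{Toda} that the polynomial hierarchy is contained in $\mathsf P^{\#\mathsf P}$.

\begin{theorem}\label{thm:hard}
Let $\mathcal L$ be a set of pairs $(\lambda,c)$ such that
\[
r^\lambda_{(1^c)}=1\quad\Longrightarrow\quad(\lambda,c)\in\mathcal L\quad\Longrightarrow\quad\lambda\in P_c .
\]
Then every function in $\#\mathsf P$ can be computed in polynomial time with an oracle in $\mathsf{NP}^{\mathcal L}$. Consequently, if $\mathcal L$ lies in the polynomial hierarchy, then the hierarchy collapses.
\end{theorem}
\begin{proof}
Let $p\in\ZZ_{>0}^m$ be weakly increasing. By Propositions~\ref{prop:ineq} and~\ref{prop:vertex},
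\[
C_c(p)=\min\{p\cdot\lambda\mid\lambda\text{ has at most }m\text{ parts and }(\lambda,c)\in\mathcal L\}.
\]
So the question whether $C_c(p)\leqslant E$ lies in $\mathsf{NP}^{\mathcal L}$. With this oracle, binary search computes $C_c(p)\leqslant\binom c2p_1$, and hence $\sigma_c(p)=C_c(p)-C_{c-1}(p)$, where $C_0=0$. For an integer $b\geqslant0$, a second binary search over $c\leqslant(b+1)^m$ finds the number of $u\in\ZZ_{\geqslant0}^m$ with $p\cdot u\leqslant b$. Taking a difference, we can count the solutions of $p\cdot u=b$.

Now take a bipartite graph with vertices $0,\ldots,v-1$, where $v\geqslant2$ is even. Give the edge $\{i,j\}$ the price $v^v+v^i+v^j$, list the edges in order of increasing price, and put
\[
b=\frac v2\,v^v+\sum_{i=0}^{v-1}v^i .
\]
A solution of $p\cdot u=b$ has $|u|\leqslant v/2$, so no carries occur in base $v$. Comparing digits shows that the solutions are exactly the indicator vectors of the perfect matchings. The theorem follows from the results of Valiant and Toda.
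\end{proof}

\begin{corollary}
Suppose that the polynomial hierarchy does not collapse. Then none of the following properties of $(\lambda,c)$ lies in it:
\begin{enumerate}
\item[(a)] $\Sch_\lambda(F^c)$ contains the sign representation of $S_c$;
\item[(b)] $\lambda$ has at most $c$ parts, and $\Sch_{\lambda+(1^c)}(F^n)$ has a non-zero $S_n$-invariant for large $n$;
\item[(c)] the hook $(n-c+1,1^{c-1})$ indexes an irreducible representation of $\MP_\lambda(n)$ for large $n$.
\end{enumerate}
Moreover, no function in $\#\mathsf P$ agrees with $r^\lambda_{(1^c)}$ on all inputs where this coefficient is $0$ or $1$.
\end{corollary}
\begin{proof}
Each of the three properties satisfies the hypothesis of Theorem~\ref{thm:hard}. For (a) this is Proposition~\ref{prop:ineq}, and for (b) it is Corollary~\ref{cor:inv}. For (c) it follows from Lemma~\ref{lm:weights}, since columns of length one may be filled with the zero vector. The support of a function as in the last sentence also satisfies the hypothesis, and it lies in $\mathsf{NP}$.
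\end{proof}

\begin{remark}
The binary encoding of $c$ is essential here. Part (c) concerns the numbers $a^\lambda_\nu$, which do count multiset tableaux. So the obstruction is to short certificates of the kind that hives provide for Littlewood--Richardson coefficients, and it leaves open the existence of a tableau rule for $r^\lambda_\nu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} S.~Assaf and D.~Speyer. Specht modules decompose as alternating sums of restrictions of Schur modules. {\em Proc. Amer. Math. Soc.}, 148(3):1015--1029, 2020.

\bibitem{Brion} M.~Brion. Stable properties of plethysm: on two conjectures of Foulkes. {\em Manuscripta Math.}, 80:347--371, 1993.

\bibitem{CHPPW} M.~Christandl, A.~W. Harrow, G.~Panova, P.~M. Posta, and M.~Walter. Plethysm is in \#BQP. arXiv:2602.08441, 2026.

\bibitem{CM} M.~Christandl and G.~Mitchison. The spectra of quantum states and the Kronecker coefficients of the symmetric group. {\em Comm. Math. Phys.}, 261:789--797, 2006.

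\bibitem{DP} D.~P. Dubhashi and A.~Panconesi. {\em Concentration of Measure for the Analysis of Randomized Algorithms}. Cambridge University Press, 2009.

\bibitem{FI} N.~Fischer and C.~Ikenmeyer. The computational complexity of plethysm coefficients. {\em Comput. Complexity}, 29, 2020.

\bibitem{Fulton} W.~Fulton. {\em Young Tableaux}. Cambridge University Press, 1997.

\bibitem{GNR} P.~Gopalan, N.~Nisan, and T.~Roughgarden. Public projects, Boolean functions, and the borders of Border's theorem. {\em ACM Trans. Econ. Comput.}, 6, 2018.

\bibitem{Harman} N.~Harman. Representations of monomial matrices and restriction from $GL_n$ to $S_n$. arXiv:1804.04702, 2018.

\bibitem{HSW} A.~Heaton, S.~Sriwongsa, and J.~F. Willenbring. Branching from the general linear group to the symmetric group and the principal embedding. {\em Algebr. Comb.}, 4, 2021.

\bibitem{KW} M.~Keyl and R.~F. Werner. Estimating the spectrum of a density operator. {\em Phys. Rev. A}, 64:052311, 2001.

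\bibitem{Klyachko} A.~A. Klyachko. Stable bundles, representation theory and Hermitian operators. {\em Selecta Math. (N.S.)}, 4:419--445, 1998.

\bibitem{KT} A.~Knutson and T.~Tao. The honeycomb model of $GL_n(\mathbf C)$ tensor products I: Proof of the saturation conjecture. {\em J. Amer. Math. Soc.}, 12:1055--1090, 1999.

\bibitem{Lee} M.~Lee. The Frobenius transform of a symmetric function. {\em Algebr. Comb.}, 7, 2024.

\bibitem{LY} P.~Li and S.-T. Yau. On the Schr\"odinger equation and the eigenvalue problem. {\em Comm. Math. Phys.}, 88:309--318, 1983.

\bibitem{Littlewood} D.~E. Littlewood. Products and plethysms of characters with orthogonal, symplectic and symmetric groups. {\em Canad. J. Math.}, 10:17--32, 1958.

\bibitem{MNS} K.~D. Mulmuley, H.~Narayanan, and M.~Sohoni. Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient. {\em J. Algebraic Combin.}, 36:103--110, 2012.

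\bibitem{NPPS} S.~Narayanan, D.~Paul, A.~Prasad, and S.~Srivastava. Character polynomials and the restriction problem. {\em Algebr. Comb.}, 4, 2021.

\bibitem{NPS} S.~Narayanan, D.~Paul, and S.~Srivastava. The multiset partition algebra. arXiv:1903.10809, 2019.

\bibitem{OZ} R.~Orellana and M.~Zabrocki. Symmetric group characters as symmetric functions. {\em Adv. Math.}, 390:107943, 2021.

\bibitem{PW} R.~Paget and M.~Wildon. Generalized Foulkes modules and maximal and minimal constituents of plethysms of Schur functions. {\em Proc. Lond. Math. Soc.}, 118, 2019.

\bibitem{Sarkar} S.~Sarkar. Stability of plethysm coefficients and modified polynomial induction. arXiv:2610.07929, 2026.

\bibitem{Toda} S.~Toda. PP is as hard as the polynomial-time hierarchy. {\em SIAM J. Comput.}, 20:865--877, 1991.

\bibitem{Valiant} L.~G. Valiant. The complexity of computing the permanent. {\em Theoret. Comput. Sci.}, 8:189--201, 1979.

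\end{thebibliography}

\end{document}
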